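\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{bigT}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Relative curvature and similarity]{Relative curvature and the similarity classification of polynomially bounded operators in the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

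\begin{abstract}
Cowen and Douglas conjectured that the ratio of the curvatures decides whether two polynomially bounded operators in $B_1(\D)$ are similar. The conjecture is false. We solve the problem behind it by measuring curvature relative to finite sets of eigenvectors. Two such operators are similar if and only if the ratio of their relative curvatures is bounded above and below. The same invariant classifies the polynomially bounded operators in $B_n(\D)$ for every $n$, and in particular all the contractions in this class. The criterion fails for power bounded operators, and it fails for contractions if the number of eigenvectors is bounded in advance. As an application, the condition of Cowen and Douglas does imply similarity when it holds uniformly for the relative curvatures.
\end{abstract}
\maketitle

\section{Introduction}

A bounded operator $T$ on a Hilbert space $\cH$ is in the Cowen-Douglas class $B_n(\D)$ of the unit disc if $T-w$ is onto with an $n$-dimensional kernel for each $w\in\D$, and these kernels have dense span. The spaces $E_T(w)=\ker(T-w)$ then form a Hermitian holomorphic vector bundle. When $n=1$, its curvature is $\cK_T=-\partial\bar\partial\log\|\gamma\|^2$, where $\gamma$ is any holomorphic section without zeros. The subject begins with the following result.

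\begin{bigT}[Cowen and Douglas, \cite{CD}]
Two operators in $B_1(\D)$ are unitarily equivalent if and only if their curvatures are equal.
\end{bigT}

Cowen and Douglas asked for a corresponding description of similarity. They singled out the operators that are \emph{polynomially bounded}, meaning that $\|p(T)\|\le M\sup_\D|p|$ for some $M$ and all polynomials $p$. They conjectured that two such operators in $B_1(\D)$ are similar exactly when $\cK_T(w)/\cK_{\tilde T}(w)\to1$ as $|w|\to1$. Clark and Misra \cite{CM1,CM2} disproved this. Later work has taken three directions.

The first compares an operator with one fixed model. Following M. Uchiyama \cite{UM}, Kwon and Treil settled the case of the backward shift.

\begin{bigT}[Theorem 0.1, \cite{KT}]
A contraction $T\in B_n(\D)$ is similar to the backward shift of multiplicity $n$ if and only if there is a bounded subharmonic function $\varphi$ with $\partial\bar\partial\varphi\ge-\tr\cK_T-n(1-|w|^2)^{-2}$.
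\end{bigT}

There are analogues for hypercontractions and weighted Bergman shifts \cite{DKT,HJK}. The theorem fails without contractivity \cite{KT2}, and Uchiyama's criterion fails for power bounded operators \cite{G}.

The second direction treats operators with a rigid triangular structure. Jiang, Ji and Misra \cite{JJM} classify the quasi-homogeneous operators by means of curvature and second fundamental forms, and show that the polynomially bounded ones are similar to contractions. Other classes with a flag structure are studied in \cite{JJKM,JJK}.

The third direction gives up curvature. Similarity can be expressed as mutual domination of positive definite kernels after an unknown change of frame \cite{CS,Zhu}. It has also been studied through the $K_0$-group of the commutant of $T\oplus\tilde T$ \cite{JGJ}.

To our knowledge, the literature contains no curvature criterion for the similarity of two arbitrary contractions, even in $B_1(\D)$. We give one for all polynomially bounded operators in $B_n(\D)$.

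\begin{defn}\label{def}
Let $T\in B_n(\D)$ and $0\ne x\in E_T(w)$. Let $V$ be the span of finitely many eigenvectors of $T$ with eigenvalues in $\D\setminus\{w\}$. The \emph{curvature of $T$ at $x$ relative to $V$} is
\begin{equation}\label{rel}
\cK_T(x;V)=-\frac{\dist\big(\gamma'(w),\,E_T(w)+V\big)^2}{\|x\|^2},
\end{equation}
where $\gamma$ is any local holomorphic section of $E_T$ with $\gamma(w)=x$. If $n=1$, this number depends only on $w$ and on the finite set $Z$ of eigenvalues that occur in $V$. We then denote it by $\cK_T(w;Z)$.
\end{defn}

Since $(T-w)\gamma'(w)=x$, the number \eqref{rel} is independent of $\gamma$ and strictly negative. The distance in \eqref{rel} is the length of the second fundamental form of the bundle $z\mapsto E_T(z)+V$, applied to $x$. So $\cK_T(x;V)$ is the ordinary curvature of that bundle, evaluated on the unit vector $x/\|x\|$. It is a quotient of Gram determinants. In rank one, $\cK_T(w;\emptyset)=\cK_T(w)$. For the backward shift, $\cK_T(w;Z)=-|B_Z(w)|^2(1-|w|^2)^{-2}$, where $B_Z$ is the Blaschke product with zeros $Z$.

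\begin{thm}\label{one}
Two polynomially bounded operators $T,\tilde T\in B_1(\D)$ are similar if and only if there is a constant $C$ such that
\[
C^{-1}\le\frac{\cK_T(w;Z)}{\cK_{\tilde T}(w;Z)}\le C
\]
for all finite sets $Z\subset\D$ and all $w\in\D\setminus Z$.
\end{thm}

Our results in full are as follows.
\begin{enumerate}
\item The criterion holds in every rank (Theorem \ref{main}). The eigenspaces are matched by linear maps, which are not assumed to depend continuously on the eigenvalue. The condition number of the similarity is bounded in terms of $C$, the rank and the polynomial bounds.
\item In rank one, the criterion can be restated in terms of angles between eigenvectors, or in terms of bounded potentials as in the theorem of Kwon and Treil (Theorem \ref{angles}).
\item In rank one it is enough to test $w$ near the circle. Hence the condition of Cowen and Douglas implies similarity if it holds uniformly in $Z$ (Theorem \ref{boundary}).
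\item No bound can be put on the size of $Z$, even for contractions (Proposition \ref{finite}).
\item Polynomial boundedness cannot be weakened to power boundedness (Proposition \ref{power}).
\end{enumerate}
In particular, we do not classify the whole of $B_n(\D)$. By (5), relative curvature does not do so.

The main new step is Lemma \ref{key}. Suppose that $\phi$ multiplies the Hardy space $H^2$ into the function space that models $T$. We find finite sets of vanishing conditions that cut this space down, in the limit, to a copy of a Hardy space containing $\phi H^2$. Relative curvature detects that the same conditions cut the model of $\tilde T$ down to a Hardy space as well. This carries $\phi$ from one model to the other. Polynomially bounded operators need not be similar to contractions \cite{Pi}, so we use a theorem of Bourgain in place of dilation theory.

Section 2 expresses relative curvature through reproducing kernels and collects the facts about multipliers that we need. Section 3 proves the classification. Section 4 contains the applications and the two examples. The following conventions are in force throughout.
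\begin{enumerate}
\item[(a)] $m$ is normalized Lebesgue measure on the circle $\T$, and $\log^-t=\log^+(1/t)$.
\item[(b)] For $a\in\D$ we put
\[
\sigma(a)=\frac1{1-|a|^2},\qquad b_a(z)=\frac{z-a}{1-\bar az},\qquad s_a(z)=\frac{(1-|a|^2)^{1/2}}{1-\bar az}.
\]
Thus $b_a'(a)=s_a(a)^2=\sigma(a)$ and $\|s_a\|_2=1$. The disc $\{|b_a|\le1/2\}$ is denoted by $\Delta(a)$.
\item[(c)] For numbers or Hermitian matrices, $A\lesssim B$ means $A\le cB$, where $c$ depends only on $n$ and on the constants in the hypotheses at hand. We write $A\asymp B$ if $A\lesssim B\lesssim A$.
\item[(d)] An estimate depending on an index $k$ holds \emph{eventually} if it holds on each compact subset of $\D$ for all large $k$, with a constant independent of the compact set.
\end{enumerate}

\section{Relative curvature and multipliers}

\subsection{\sf The reproducing kernel model}
A \emph{module of bound $M$} is a reproducing kernel Hilbert space $\cH$ of holomorphic functions $\D\to\C^n$ such that $\|uf\|\le M\|u\|_\infty\|f\|$ for $u\in H^\infty$ and $f\in\cH$. We write $K_\cH(z,w)$ for its kernel and $K_\cH(a)$ for $K_\cH(a,a)$.

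Two standard facts will be used freely. A pointwise limit of functions in the unit ball of $\cH$ is again in that ball. Multiplication by a matrix function $G$ maps $\cL$ into $\cH$ with norm at most $c$ if and only if the kernel $c^2K_\cH(z,w)-G(z)K_\cL(z,w)G(w)^*$ is positive semidefinite. The latter condition is preserved by pointwise limits.

A global holomorphic frame of $E_T$ realizes $T\in B_n(\D)$ as the adjoint of multiplication by $z$ on a space $\cH$ of holomorphic functions $\D\to\C^n$, see \cite{CD,CS}. Every $K_\cH(a)$ is invertible, and
\[
E_T(\bar a)=\{K_\cH(\cdot,a)\xi:\xi\in\C^n\},\qquad (z-a)\cH=\{f\in\cH:f(a)=0\}.
\]
If $T$ has polynomial bound $M$, then approximation by Fej\'er means shows that $\cH$ is a module of bound $M$. A change of frame replaces $\cH$ by $G\cH$, where $G:\D\to GL_n(\C)$ is holomorphic. Spaces such as $G\cH$ always carry the norm that makes multiplication by $G$ unitary.

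\subsection{\sf The second fundamental form}
Let $\cN$ be a reproducing kernel Hilbert space of $\C^n$-valued functions holomorphic near $a$. Define a positive semidefinite matrix $D_\cN(a)$ by
\[
\langle D_\cN(a)\xi,\xi\rangle=\sigma(a)^{-2}\sup\big\{|\langle f'(a),\xi\rangle|^2: f\in\cN,\ \|f\|\le1,\ f(a)=0\big\}.
\]
The derivative of the section $w\mapsto K_\cH(\cdot,\bar w)\xi$ at $\bar a$ represents the functional $f\mapsto\langle f'(a),\xi\rangle$. Therefore
\begin{equation}\label{KD}
\cK_T(x;V)=-\sigma(a)^2\,\frac{\langle D_{V^\perp}(a)\xi,\xi\rangle}{\langle K_\cH(a)\xi,\xi\rangle},\qquad x=K_\cH(\cdot,a)\xi .
\end{equation}
Here $V^\perp$ is the subspace of $\cH$ cut out by finitely many conditions $\langle f(a_i),\xi_i\rangle=0$ with $a_i\ne a$.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $G$ is holomorphic and invertible at $a$, then $D_{G\cN}(a)=G(a)D_\cN(a)G(a)^*$.
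\item If $H^\infty$ acts on $\cN$ with bound $M$, then $K_\cN(a)\le M^2D_\cN(a)$.
\item $\log\det K_\cN$ is subharmonic or identically $-\infty$. Where $K_\cN$ is invertible, $\partial\bar\partial\log\det K_\cN=\sigma^2\tr(K_\cN^{-1}D_\cN)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $(Gf)'(a)=G(a)f'(a)$ when $f(a)=0$. For (2), use $(b_af)'(a)=\sigma(a)f(a)$. For (3), let $e(a):\cN\to\C^n$ be evaluation at $a$, so that $K_\cN=ee^*$. Then $\det K_\cN$ is the squared norm of the holomorphic function $\bigwedge^ne$. Differentiation gives
\[
\partial\bar\partial\log\det K_\cN=\tr\big(K_\cN^{-1}e'(I-e^*K_\cN^{-1}e)e'^*\big),
\]
and the middle factor is the projection onto $\ker e(a)$.
\end{proof}

The next lemma is a partial converse to (2).

\begin{lem}\label{local}
Let $\cL$ be a reproducing kernel Hilbert space of $\C^n$-valued functions holomorphic near $\Delta(a)$. Suppose that on $\Delta(a)$, outside a finite set not containing $a$, the matrix $K_\cL$ is invertible, $K_\cL\le A\sigma I$ and $D_\cL\ge A^{-1}\sigma I$. Then $K_\cL(a)\gtrsim\sigma(a)I$.
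\end{lem}

\begin{proof}
For an automorphism $\varphi$ of $\D$, the substitution $f\mapsto(\varphi')^{1/2}f\circ\varphi$ composes both $K_\cL/\sigma$ and $D_\cL/\sigma$ with $\varphi$. So we may take $a=0$. Let $\eta^2$ be the least eigenvalue of $K_\cL(0)$, with unit eigenvector $\xi$. We may assume $0<\eta<1/2$.

The unit ball of $\cL$ is uniformly bounded on $|z|\le1/2$. The Schwarz lemma then gives $\langle K_\cL(z)\xi,\xi\rangle\lesssim(\eta+|z|)^2$ there. Put $v=\log\det K_\cL$. By Lemma \ref{basic}(3), $\partial\bar\partial v\gtrsim(\eta+|z|)^{-2}$ outside a finite set. Also $v\lesssim1$ and $v(0)\ge2n\log\eta$. Jensen's formula for the subharmonic function $v$ yields
\[
1+\log\frac1\eta\ \gtrsim\ \int_\T v(\zeta/2)\,dm(\zeta)-v(0)\ \gtrsim\ \int_\eta^{1/2}\log\frac1{2t}\,\frac{dt}t=\frac12\log^2\frac1{2\eta}.
\]
Hence $\eta\gtrsim1$.
\end{proof}

\subsection{\sf Multipliers from the Hardy space}
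For a module $\cH$, let $\cM(\cH)$ be the space of functions $\phi:\D\to\C^n$ with $\phi H^2\subseteq\cH$. Its norm $\|\phi\|_\cM$ is the norm of the map $h\mapsto h\phi$. The unit ball of $\cM(\cH)$ is compact under locally uniform convergence, and $\|u\phi\|_\cM\le\|u\|_\infty\|\phi\|_\cM$.

We use Bourgain's theorem \cite{Bo} that operators from the disc algebra to a Hilbert space are $2$-summing. In Pietsch's form it reads as follows. \emph{There is an absolute constant $\kappa$ such that for each such operator $X$ there is a probability measure $\mu$ on $\T$ with $\|Xp\|\le\kappa\|X\|\,\|p\|_{L^2(\mu)}$ for all polynomials $p$.} Its use for polynomially bounded operators is not new, see \cite{BP}. For contractions, part (1) below is a case of the factorization in \cite{AHMR}.

\begin{lem}\label{mult}
Let $\cH$ be a module of bound $M$.
\begin{enumerate}
\item Every $f\in\cH$ can be written $f=h\phi$, with $h$ outer, $\|h\|_2^2\le2$ and $\|\phi\|_\cM\le\kappa M\|f\|$.
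\item If $\|\phi_j\|_\cM\le1$, $u_j\in H^\infty$ and $\sum_j|u_j|\le1$ on $\D$, then $\|\sum_ju_j\phi_j\|_\cM\le\sqrt2\kappa M$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $X$ and $\mu$ as above, let $\mu=\mu_a+\mu_s$ be the Lebesgue decomposition. Let $h$ be outer with $|h|^2=1+d\mu_a/dm$, so that $|h|\ge1$ and $\|h\|_2^2\le2$. By the Szeg\H{o}--Kolmogorov--Krein theorem, the closure of the polynomials in $L^2(m+\mu)$ is $h^{-1}H^2\oplus L^2(\mu_s)$. So for each $F\in H^2$ there are polynomials $p_i$ with
\begin{equation}\label{approx}
p_i\to F/h\ \text{ in }H^2,\qquad\limsup\|Xp_i\|\le\kappa\|X\|\,\|F\|_2 .
\end{equation}
The choice $Xp=pf$ proves (1), with $\phi=f/h$.

For (2), fix a unit vector $y\in\cH$. Take $Xp=M_p^*y$, where $M_p$ is multiplication by $p$. This map is linear into the conjugate space of $\cH$. Let $\|\phi\|_\cM\le1$ and $F_1,F_2\in H^\infty$. Since $|\langle pF_2\phi,y\rangle|\le\|F_2\|_2\|Xp\|$, it follows from \eqref{approx} that
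\[
|\langle h^{-1}F_1F_2\phi,y\rangle|\le\kappa M\|F_1\|_2\|F_2\|_2 .
\]
Every function in $H^\infty$ is a product $F_1F_2$ with $|F_1|=|F_2|$ on $\T$. Therefore
\[
|\langle F\phi,y\rangle|\le\kappa M\int_\T|F||h|\,dm
\]
for $F\in h^{-1}H^\infty$, and by density for all $F\in H^2$. The function $h$ does not depend on $\phi$. Apply this to the pairs $(u_jF,\phi_j)$, add, and use the Cauchy--Schwarz inequality. This proves (2) for finite sums. Infinite sums are pointwise limits of finite ones.
\end{proof}

\subsection{\sf Recognizing the Hardy space}
We need the following form of the corona theorem. It is due to A. Uchiyama \cite{UA}, and is the case $E=c_0$ of the main theorem of \cite{Ru}. \emph{Let $d_j\in H^\infty$ satisfy $d_j(z)\to0$ and $\delta\le\sup_j|d_j(z)|\le1$ for every $z\in\D$, where $\delta>0$. Then there are $u_j\in H^\infty$ with $\sum_ju_jd_j=1$ and $\sum_j|u_j|\le C(\delta)$.}

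For contractions, the next lemma is the criterion of \cite{UM,KT}; compare \cite{G}.

\begin{lem}\label{corona}
Let $\cL$ be a module of bound $M$ with $A^{-1}\sigma I\le K_\cL\le A\sigma I$ on $\D$. Then the standard basis vectors $\epsilon_1,\dots,\epsilon_n$, viewed as constant functions, belong to $\cM(\cL)$, and $\|\epsilon_i\|_\cM\lesssim1$.
\end{lem}

\begin{proof}
Evaluating $s_a\phi$ at $a$ shows that $\|\phi\|_\infty\lesssim\|\phi\|_\cM$. Fix $a$ and $i$. The function $f=K_\cL(\cdot,a)K_\cL(a)^{-1}\epsilon_i$ has $f(a)=\epsilon_i$ and $\|f\|^2\le A/\sigma(a)$. Write $f=h\phi$ as in Lemma \ref{mult}(1). Then $h(a)\phi$ takes the value $\epsilon_i$ at $a$ and has multiplier norm $\lesssim1$. Let $\Psi_a$ be the matrix with these $n$ columns, and put
\[
d_a(z)=\frac{1-|a|^2}{1-\bar az}\,\det\Psi_a(z).
\]
Then $d_a(a)=1$ and $\|d_a\|_\infty\lesssim1$. The identity $(\det\Psi_a)\epsilon_i=\Psi_a\adj(\Psi_a)\epsilon_i$ gives $\|d_a\epsilon_i\|_\cM\lesssim1$.

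Choose a sufficiently fine pseudohyperbolic net $(a_j)$ with $|a_j|\to1$. The Schwarz lemma gives $\sup_j|d_{a_j}|\ge1/2$ on $\D$, and $d_{a_j}\to0$ pointwise. By the corona theorem, $\epsilon_i=\sum_ju_j\,d_{a_j}\epsilon_i$ with $\sum_j|u_j|\lesssim1$. Now apply Lemma \ref{mult}(2).
\end{proof}

\section{Classification under similarity}

A \emph{matching} of $T,\tilde T\in B_n(\D)$ is any family $\Phi$ of linear bijections $\Phi_w:E_T(w)\to E_{\tilde T}(w)$, $w\in\D$. If $V$ is spanned by eigenvectors $x_1,\dots,x_l$, we write $\Phi V$ for the span of $\Phi x_1,\dots,\Phi x_l$.

\begin{thm}\label{main}
Let $T,\tilde T\in B_n(\D)$ have polynomial bound $M$. They are similar if and only if there are a matching $\Phi$ and a constant $C$ such that
\begin{equation}\label{hyp}
C^{-1}\le\frac{\cK_T(x;V)}{\cK_{\tilde T}(\Phi x;\Phi V)}\le C
\end{equation}
for all $x$ and $V$ as in Definition \ref{def}. In that case there is an invertible operator $X$ with $XT=\tilde TX$ which acts on each $E_T(w)$ as a scalar multiple of $\Phi_w$, and $\|X\|\|X^{-1}\|$ is bounded in terms of $n$, $M$ and $C$.
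\end{thm}

When $n=1$, condition \eqref{hyp} does not depend on $\Phi$, and we obtain Theorem \ref{one}.

\subsection{\sf The Key Lemma}
The extremal argument below is in the spirit of Nikishin's factorization theorem. The perturbation by a high power of $z$, with an averaged phase, is modelled on the classical theorems of Carath\'eodory and Frostman on Blaschke products (see \cite{Ga}).

\begin{lem}\label{key}
Let $\cH$ be a module of bound $M$ with every $K_\cH(a)$ invertible, and let $\|\phi\|_\cM\le1$. There are radii $r_k\uparrow1$ and holomorphic $n\times n$ matrix functions $G_k$ on $\D$ with the following properties.
\begin{enumerate}
\item The columns of $G_k$ have norm $\lesssim1$ in $\cM(\cH)$, and the first columns tend to $\phi$ locally uniformly.
\item The zeros of $\det G_k$ in $|z|\le r_k$ are simple and form a finite set $Z_k$.
\item Put
\[
\cN_k=\{f\in\cH:f(a)\in\ran G_k(a)\text{ for all }a\in Z_k\},\qquad\cL_k=G_k^{-1}\cN_k .
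\]
The functions in $\cL_k$ are holomorphic near $|z|\le r_k$, and $K_{\cL_k}\lesssim\sigma I$ eventually.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cB$ be the closure, under locally uniform convergence, of the set of finite sums in Lemma \ref{mult}(2). It is compact, it contains the unit ball of $\cM(\cH)$, and its elements have multiplier norm $\lesssim1$. Moreover,
\begin{equation}\label{convex}
u\cB+v\cB\subseteq\cB\quad\text{whenever }u,v\in H^\infty\text{ and }|u|+|v|\le1 .
\end{equation}
By Lemma \ref{mult}(1), the values of $\cM(\cH)$ at any point span $\C^n$.

Fix $k$ and put $r=r_k=2^{-1/(k+k^2)}$, so that $1-r\le1/k$. Divide $\T$ into $k$ equal arcs. For one of these arcs $J$, write $[F]_J=k\int_JF(r\zeta)\,dm(\zeta)$.

Among the matrices with columns in $\cB$, choose $E=(e_1,\dots,e_n)$ to maximize
\[
\int_\T\log|\det E(r\zeta)|\,dm(\zeta).
\]
The maximum exists by upper semicontinuity. It is finite because some such matrix is invertible at $0$.

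\smallskip
{\sf Claim 1:} If $\psi\in\cB$ and $q$ is a component of $E^{-1}\psi$, then $[\log^+|q|]_J\le5$ for every $J$.

Let $\zeta_0$ be the centre of $J$, let $\delta=1/k$, and set
\[
v(z)=\frac12\Big(\frac{\delta}{1+\delta-\bar\zeta_0z}\Big)^2 .
\]
Then $|v|\le1/2$ on $\D$, $\int_\T|v|\,dm\le\delta/4$, and $|v|\ge1/72$ on $rJ$. Let $u$ be outer with $|u|=1-|v|$ on $\T$. Then $|u|+|v|\le1$ on $\D$, and $-\log|u(0)|\le2\int_\T|v|\,dm\le\delta/2$.

Say $q$ is the $i$-th component. For $\lambda\in\T$, replace $e_i$ by $ue_i+\lambda v\psi$. This is allowed by \eqref{convex}, and it multiplies the determinant by $u+\lambda vq$. By maximality, $\int_\T\log|u+\lambda vq|(r\zeta)\,dm\le0$. The mean of $\log|u+\lambda vq|$ over $\lambda$ is $\log|u|+\log^+|vq/u|$. Hence
\[
\int_\T\log^+|vq/u|(r\zeta)\,dm\le-\log|u(0)|\le\delta/2 .
\]
On $rJ$ we have $\log^+|q|\le\log^+|vq/u|+\log72$, and the claim follows.

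Expanding $\det(E^{-1}\Psi)$, we conclude that
\begin{equation}\label{upper}
\big[\log^+|\det\Psi/\det E|\big]_J\lesssim1\quad\text{for every matrix $\Psi$ with columns in }4\cB .
\end{equation}
Now let $q$ be the first component of $E^{-1}\phi$. Let $\beta$ be the finite absolute constant defined by $\beta^2=\sup_{t\in\C}\int_\T(\log^-|t+\tau|)^2\,dm(\tau)$.

\smallskip
{\sf Claim 2:} There are an integer $N\in[k,k+k^2)$ and $\omega\in\T$ such that
\[
\big[\log^-|q+\omega(z/r)^N|\big]_J\le2\beta\quad\text{for all $k$ arcs }J.
\]

Expand $\log^-|q(r\zeta)+\tau|=\sum_{l\in\mathbb Z}c_l(\zeta)\tau^l$ as a function of $\tau\in\T$. Then $\sum_l|c_l(\zeta)|^2\le\beta^2$. The function
\[
Y_{J,N}(\omega)=\int_J\log^-|q(r\zeta)+\omega\zeta^N|\,dm(\zeta)
\]
has $l$-th Fourier coefficient $\int_Jc_l(\zeta)\zeta^{Nl}\,dm$. Its mean $y_J=\int_Jc_0\,dm$ is at most $\beta/k$. For fixed $l\ne0$ the frequencies $Nl$ are distinct. Bessel's inequality therefore gives
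\[
\sum_{N\ge1}\sum_J\int_\T|Y_{J,N}-y_J|^2\,dm\le\sum_J\sum_{l\ne0}\int_J|c_l|^2\,dm\le\beta^2 .
\]
So for one of the $k^2$ permitted values of $N$, and some $\omega$, we have $\sum_J|Y_{J,N}(\omega)-y_J|^2\le\beta^2/k^2$. This proves the claim.

\smallskip
Put $G=(\phi+\omega(z/r)^Ne_1,\,e_2,\dots,e_n)$. Since $r^{-N}\le2$, its columns lie in $3\cB$. Also $\det G/\det E=q+\omega(z/r)^N$, so $\det G\not\equiv0$ by Claim 2.

Next we make the zeros simple. Consider the functions $\Psi(z)(A+zB)$, where $A,B$ are constant matrices and $\Psi$ has columns in $\cM(\cH)$. By compactness, finitely many of them span a space $W$ on which $P\mapsto(P(z),P'(z))$ is onto for every $z$ near the disc $|z|\le r$. The pairs of matrices $(A,B)$ with $\det A=\tr(\adj(A)B)=0$ form a variety of codimension two. Hence the pairs $(z,P)$ for which $\det(G+P)$ has a multiple zero at $z$ form an analytic set of dimension less than $\dim W$. Its projection to $W$ has measure zero.

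Choose $P$ outside this null set, with columns of multiplier norm at most $1/k$, and put $G_k=G+P$. Then (1) and (2) hold, and the columns of $G_k$ lie in $4\cB$. As $P\to0$, $\log|\det(G+P)|$ tends to $\log|\det G|$ in $L^1$ of the circle $|z|=r$, as one sees by factoring out the nearby zeros. So we may also arrange that
\begin{equation}\label{lower}
\big[\log^-|\det G_k/\det E|\big]_J\le3\beta\quad\text{for all }J .
\end{equation}

It remains to prove (3). Let $f$ be any holomorphic function with $f(a)\in\ran G_k(a)$ for $a\in Z_k$. Then $\adj(G_k)f$ vanishes on $Z_k$, so $G_k^{-1}f$ is holomorphic near $|z|\le r$.

Now let $f$ be a unit vector in $\cN_k$. By Lemma \ref{mult}(1), $f=h\psi$ with $\psi\in\cB$, $h$ outer and $\|h\|_2\lesssim1$. Since $h$ has no zeros, each component $p$ of $G_k^{-1}\psi$ is holomorphic near $|z|\le r$. By Cramer's rule, $p=\det\Psi/\det G_k$ for a matrix $\Psi$ with columns in $4\cB$. Thus \eqref{upper} and \eqref{lower} give $[\log^+|p|]_J\lesssim1$ for all $J$. By subharmonicity,
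\[
\log^+|p(z)|\lesssim\frac1k\sum_J\sup_{\zeta\in J}\frac{1-|z/r|^2}{|\zeta-z/r|^2},\qquad|z|<r .
\]
The right side is an upper Riemann sum of a Poisson kernel. It tends to $1$ as $k\to\infty$, uniformly on compact sets. Therefore $|G_k^{-1}f|^2\lesssim|h|^2\lesssim\sigma$ eventually, uniformly in $f$.
\end{proof}

For a fixed $a\in\D$, put $\cL_k^a=b_a^{-1}\{F\in\cL_k:F(a)=0\}$. We shall use the Key Lemma through the estimates
\begin{equation}\label{hardy}
D_{\cL_k}\asymp\sigma I\quad\text{and}\quad D_{\cL_k^a}\lesssim\sigma I\qquad\text{eventually.}
\end{equation}
For the lower bound at a point $z$, test with the functions $b_zs_z\xi$. They have norm $\lesssim|\xi|$ in $\cL_k$, by part (1). Part (3) and the maximum principle on $\Delta(a)$ show that $K_{\cL_k^a}\lesssim\sigma I$ eventually. Both upper bounds now follow from Cauchy's estimate on $\Delta(z)$.

\subsection{\sf Rigidity of the matching}
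Assume \eqref{hyp}, and let $\cH$ and $\tilde\cH$ be models of $T$ and $\tilde T$. There are invertible matrices $\Psi(a)$ such that
\[
\Phi\big(K_\cH(\cdot,a)\xi\big)=K_{\tilde\cH}(\cdot,a)\Psi(a)^*\xi .
\]
If $\cN\subseteq\cH$ is cut out by conditions $\langle f(a_i),\xi_i\rangle=0$, let $\tilde\cN\subseteq\tilde\cH$ be cut out by the conditions $\langle\Psi(a_i)\tilde f(a_i),\xi_i\rangle=0$. By \eqref{KD}, the hypothesis says that
\begin{equation}\label{hyp2}
\frac{\langle D_\cN\xi,\xi\rangle}{\langle K_\cH\xi,\xi\rangle}\asymp\frac{\langle\Psi D_{\tilde\cN}\Psi^*\xi,\xi\rangle}{\langle\Psi K_{\tilde\cH}\Psi^*\xi,\xi\rangle},\qquad\xi\ne0,
\end{equation}
at every point other than the $a_i$. This extends to infinite families of conditions, because the orthogonal projections converge strongly along the net of finite subfamilies. Multiplying each $\Phi_w$ by a nonzero scalar does not affect \eqref{hyp}.

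\begin{lem}\label{rigid}
After rescaling the maps $\Phi_w$ and changing the frame of $E_{\tilde T}$, we have $\Psi=I$. Moreover, there is a continuous function $\rho>0$ on $\D$ such that, for all $\cN$ as above,
\begin{equation}\label{hyp3}
D_{\tilde\cN}\asymp\rho\,D_\cN\quad\text{away from the points }a_i .
\end{equation}
\end{lem}

\begin{proof}
Fix $a\in\D$ and $g\in\cH$ with $g(a)\ne0$. Let $\cN$ be cut out by the conditions $f(z)\in\C g(z)$, for all $z\ne a$ in a small disc about $a$. If $f\in\cN$ vanishes at $a$, then $f'(a)\in\C g(a)$. Since $(z-a)g\in\cN$, we get $D_\cN(a)=\alpha\,g(a)g(a)^*$ with $\alpha>0$. By \eqref{hyp2}, the matrix $(\Psi D_{\tilde\cN}\Psi^*)(a)$ has the same null space. So it equals $\tilde\alpha\,g(a)g(a)^*$ with $\tilde\alpha>0$.

Put these expressions into \eqref{hyp2}. The vectors $\xi$ not orthogonal to $g(a)$ are dense, and hence
\begin{equation}\label{conf}
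(\Psi K_{\tilde\cH}\Psi^*)(a)\asymp(\tilde\alpha/\alpha)K_\cH(a).
\end{equation}
It also follows that some $\tilde f\in\tilde\cN$ has $\tilde f(a)=0$ and $\Psi(a)\tilde f'(a)=g(a)$. Then $\tilde g=\tilde f/(z-a)$ is holomorphic, and $\Psi(z)\tilde g(z)$ is a nonzero multiple of $g(z)$ for all $z$ near $a$, including $z=a$.

Apply this to functions $g_1,\dots,g_n$ whose values at $a$ form a basis, and to $g_0=g_1+\dots+g_n$. Near $a$ we can write $\tilde g_0=\sum_{i\ge1}c_i\tilde g_i$ with $c_i$ holomorphic. Comparing coefficients gives $\Psi(c_i\tilde g_i)=tg_i$ for $i\ge1$, where the scalar $t(z)\ne0$ does not depend on $i$. Thus $\Psi$ defines a holomorphic map $\D\to PGL_n(\C)$. As $\D$ is simply connected, this map lifts to $SL_n(\C)$.

So after rescaling, $\Psi$ is holomorphic. Replacing $\tilde\cH$ by $\Psi\tilde\cH$ makes $\Psi=I$. Put $\rho=\tr K_{\tilde\cH}/\tr K_\cH$. Then $K_{\tilde\cH}\asymp\rho K_\cH$ by \eqref{conf}, and \eqref{hyp2} becomes \eqref{hyp3}.
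\end{proof}

From now on, $\tilde\cN_k$, $\tilde\cL_k$ and $\tilde\cL_k^a$ are formed from $\tilde\cH$ with the \emph{same} matrices $G_k$ that the Key Lemma provides for $\cH$. As shown in that proof, the functions in $\tilde\cL_k$ are holomorphic near $|z|\le r_k$. By \eqref{hyp3}, \eqref{hardy} and Lemma \ref{basic}(1), we have eventually
\begin{equation}\label{transfer}
D_{\tilde\cL_k}\asymp\rho\sigma I\ \text{ off }Z_k,\qquad D_{\tilde\cL_k^a}\lesssim\rho\sigma I\ \text{ off }Z_k\cup\{a\},
\end{equation}
for each fixed $a\notin\bigcup_kZ_k$.

\begin{lem}\label{gauge}
After a further scalar change of frame and rescaling of $\Phi$, \eqref{hyp3} holds with $\rho=1$.
\end{lem}

\begin{proof}
Apply the Key Lemma with $\phi=0$, and fix $a\notin\bigcup_kZ_k$. By \eqref{transfer}, for large $k$ there is a unit vector $\tilde f\in\tilde\cN_k$ that vanishes at $a$ and for which $F=G_k^{-1}\tilde f/b_a$ satisfies $|F(a)|^2\gtrsim\rho(a)\sigma(a)$. Factor $\tilde f=h\psi$ in $\tilde\cH$ by Lemma \ref{mult}(1), and put $\chi_k=F/h$. Then $|\chi_k(a)|^2\gtrsim\rho(a)$.

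For each $z$, the function $b_zs_z\psi$ lies in $\tilde\cN_k$, vanishes at $a$, and has norm $\lesssim1$. So $b_zs_z\chi_k$ has norm $\lesssim1$ in $\tilde\cL_k^a$. The second estimate in \eqref{transfer} and continuity give $|\chi_k|^2\lesssim\rho$ eventually. By Montel's theorem and a normalization, there is a holomorphic function $\chi:\D\to\C^n$ with
\begin{equation}\label{peak}
|\chi|^2\le\rho\ \text{ on }\D,\qquad|\chi(a)|^2\gtrsim\rho(a).
\end{equation}

Let $v$ be the supremum of $\log|\chi|^2$ over all holomorphic $\chi$ with $|\chi|^2\le\rho$. This family is locally equicontinuous, so $e^v$ is continuous and $v$ is subharmonic. Since \eqref{peak} is available for a dense set of points $a$, we have $v\le\log\rho\le v+c$ with $c\lesssim1$. Interchanging the two operators gives a subharmonic $\tilde v$ with $\tilde v\le-\log\rho\le\tilde v+c$.

The subharmonic function $v$ lies below the superharmonic function $-\tilde v$. Hence $v$ has a least harmonic majorant $U$, and $v\le U\le-\tilde v$. Thus $|U-\log\rho|\le c$. Write $e^U=|g|^2$ with $g$ holomorphic, and replace $\tilde\cH$ by $g^{-1}\tilde\cH$.
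\end{proof}

\subsection{\sf Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $XT=\tilde TX$ with $X$ invertible, and let $\Phi_w$ be the restriction of $X$. Then \eqref{rel} gives \eqref{hyp} with $C=(\|X\|\|X^{-1}\|)^2$.

Conversely, assume \eqref{hyp}, and normalize as in Lemmas \ref{rigid} and \ref{gauge}. Let $\phi$ be in the unit ball of $\cM(\cH)$, and apply the Key Lemma to it. By \eqref{transfer}, $D_{\tilde\cL_k}\asymp\sigma I$ off $Z_k$, eventually. The algebra $H^\infty$ acts on $\tilde\cL_k$ with bound $M$. So Lemma \ref{basic}(2) gives $K_{\tilde\cL_k}\lesssim\sigma I$ off $Z_k$, eventually. Also $K_{\tilde\cL_k}$ is invertible off $Z_k$, since $\tilde\cN_k$ contains $B_{Z_k}\tilde\cH$. Lemma \ref{local} and continuity now show that
\[
K_{\tilde\cL_k}\asymp\sigma I\qquad\text{eventually.}
\]

Pass to a subsequence along which the kernels $K_{\tilde\cL_k}(z,w)$ and the functions $G_k$ converge locally uniformly. The limit kernel belongs to a module $\tilde\cL$ of bound $M$ with $K_{\tilde\cL}\asymp\sigma I$ on $\D$. The limit $G$ of the $G_k$ has first column $\phi$. Multiplication by $G_k$ is an isometry of $\tilde\cL_k$ into $\tilde\cH$. Therefore multiplication by $G$ is a contraction of $\tilde\cL$ into $\tilde\cH$.

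By Lemma \ref{corona}, $\epsilon_1$ has norm $\lesssim1$ in $\cM(\tilde\cL)$. It follows that $\phi=G\epsilon_1$ has norm $\lesssim1$ in $\cM(\tilde\cH)$. Lemma \ref{mult}(1) now shows that every $f\in\cH$ belongs to $\tilde\cH$, with $\|f\|_{\tilde\cH}\lesssim\|f\|_\cH$.

The normalized hypothesis is symmetric in the two spaces. So $\cH=\tilde\cH$ as sets, and the two norms are equivalent with constants depending only on $n$, $M$ and $C$. Let $X$ be the adjoint of the identity map $\tilde\cH\to\cH$. It is invertible, it satisfies $XT=\tilde TX$, and it sends $K_\cH(\cdot,a)\xi$ to $K_{\tilde\cH}(\cdot,a)\xi$.
\end{proof}

\section{Applications}

In this section $n=1$. We first restate the criterion, then return to the conjecture of Cowen and Douglas, and finally give the two examples.

\subsection{\sf Angles and potentials}
For a finite set $Z\subset\D$, put $V_Z=\sum_{z\in Z}E_T(z)$. Let $\delta_T(w;Z)$ be the sine of the angle between the line $E_T(w)$ and $V_Z$. Let $T_Z$ be the compression of $T$ to $V_Z^\perp$. If $p_Z$ is the monic polynomial with zeros $Z$, then $p_Z(T)$ induces a similarity between $T_Z$ and $T$. So $T_Z\in B_1(\D)$.

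\begin{thm}\label{angles}
For polynomially bounded $T,\tilde T\in B_1(\D)$, the following are equivalent.
\begin{enumerate}
\item $T$ and $\tilde T$ are similar.
\item The ratio $\delta_T(w;Z)/\delta_{\tilde T}(w;Z)$ is bounded above and below, uniformly in $Z$ and $w\notin Z$.
\item There are real functions $v_Z$ with $\cK_{T_Z}-\cK_{\tilde T_Z}=\partial\bar\partial v_Z$ and $\sup_Z\|v_Z\|_\infty<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma,\tilde\gamma$ be holomorphic frames. The projection of $\gamma$ onto $V_Z^\perp$, divided by $p_Z$, is a frame of $E_{T_Z}$. Therefore the function
\[
\ell_Z=\log\frac{\dist(\tilde\gamma,\tilde V_Z)^2}{\dist(\gamma,V_Z)^2}
\]
extends smoothly to $\D$, and $\partial\bar\partial\ell_Z=\cK_{T_Z}-\cK_{\tilde T_Z}$. Also $\ell_Z-\ell_\emptyset=2\log(\delta_{\tilde T}/\delta_T)$. If $X$ is a similarity, the choice $\tilde\gamma=X\gamma$ makes the $\ell_Z$ uniformly bounded. Thus (1) implies (3).

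Assume (3), with $|v_Z|\le c$. The powers of $T$ are bounded and tend to zero on a dense set, so $T$ has no eigenvalue on $\T$. Hence unit vectors in $E_T(w)$ tend weakly to $0$ as $|w|\to1$, and $\delta_T(w;Z)\to1$ for fixed $Z$. The same holds for $\tilde T$. Apply the maximum principle to the harmonic function $\ell_Z-\ell_\emptyset-v_Z+v_\emptyset$. It gives $|\ell_Z-\ell_\emptyset|\le4c$, which is (2).

Finally, Taylor expansion of $\gamma$ shows that
\begin{equation}\label{limit}
\cK_T(w;Z)=-\lim_{z\to w}\frac{\delta_T(z;Z\cup\{w\})^2}{|z-w|^2}.
\end{equation}
So (2) implies (1), by Theorem \ref{one}.
\end{proof}

\subsection{\sf The conjecture of Cowen and Douglas}

\begin{thm}\label{boundary}
Let $T,\tilde T\in B_1(\D)$ be polynomially bounded, and let $r_0<1$. Suppose that the inequalities of Theorem \ref{one} hold for all finite $Z\subset\D$ and all $w\notin Z$ with $r_0<|w|<1$. Then $T$ and $\tilde T$ are similar. In particular, they are similar if $\cK_T(w;Z)/\cK_{\tilde T}(w;Z)\to1$ as $|w|\to1$, uniformly in $Z$.
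\end{thm}

\begin{proof}
We follow Section 3, and let constants depend on the operators and on $r_0$. By \eqref{KD}, relation \eqref{hyp3} holds on the annulus $|z|>r_0$, with $\rho=K_{\tilde\cH}/K_\cH$. So \eqref{transfer} holds on this annulus.

In the proof of Lemma \ref{gauge}, take $a$ in the annulus. The bound $|\chi_k|^2\lesssim\rho$ extends from the annulus to $\D$ by the maximum principle, since $\rho$ is positive and continuous. We obtain \eqref{peak}, and then a harmonic function $U$ on $\D$ such that $U-\log\rho$ is bounded on the annulus. By continuity it is bounded on $\D$. So we may take $\rho=1$.

In the proof of Theorem \ref{main}, the upper bound for $K_{\tilde\cL_k}$ extends to $\D$ in the same way. Lemma \ref{local} gives the lower bound wherever $\Delta(a)$ lies in the annulus. Thus $K_{\tilde\cL}\lesssim\sigma$ on $\D$, and $K_{\tilde\cL}\gtrsim\sigma$ outside a compact set.

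The proof of Lemma \ref{corona} now gives a bounded sequence $d_j$ in $\cM(\tilde\cL)$ and in $H^\infty$. It tends to $0$ pointwise, and $\sup_j|d_j|\ge1/2$ outside a compact set. Let $B$ be the finite Blaschke product of the common zeros of the $d_j$, with multiplicity. The functions $d_j/B$ satisfy the corona condition. By Lemma \ref{mult}(2), $B\in\cM(\tilde\cL)$, and hence $B\phi\in\cM(\tilde\cH)$.

So for each $f\in\cH$ there is a finite Blaschke product $B$ with $Bf\in\tilde\cH$. Zeros can be divided out in $\tilde\cH$, so $f\in\tilde\cH$. By symmetry $\cH=\tilde\cH$, and the norms are equivalent by the closed graph theorem.
\end{proof}

\subsection{\sf Sets of bounded size do not suffice}

\begin{prop}\label{finite}
For every $\varepsilon>0$ there are contractions $T,\tilde T\in B_1(\D)$ that are not similar and satisfy
\[
\frac1{1+\varepsilon(|Z|+2)}\le\frac{\cK_T(w;Z)}{\cK_{\tilde T}(w;Z)}\le1+\varepsilon(|Z|+2)
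\]
for all finite $Z\subset\D$ and $w\notin Z$.
\end{prop}

\begin{proof}
Fix $k_0\ge2$. For $k\ge k_0$, put $R_k=10^k$ and $j_k=R_k^6$. Define
\[
t_j=\sum_{k\ge k_0}\max\Big(0,\ \log k-\frac{|j-j_k|}{4R_k^3}\Big),\qquad\alpha_j=e^{\sqrt j},\qquad\tilde\alpha_j=e^{t_j}\alpha_j .
\]
The summands have disjoint supports. The $k$-th support has at most $9R_k^3\log k$ elements, all within $R_k^4$ of $j_k$. Both $(\alpha_j)$ and $(\tilde\alpha_j)$ increase, and their consecutive ratios tend to $1$. So the kernels $\sum\alpha_j(z\bar w)^j$ and $\sum\tilde\alpha_j(z\bar w)^j$ define contractive backward weighted shifts $T,\tilde T\in B_1(\D)$. Such shifts are similar only if $\tilde\alpha_j/\alpha_j$ is bounded \cite{Sh}. Here $\tilde\alpha_{j_k}/\alpha_{j_k}=k$.

We use a discrete form of a known Nikolskii-type inequality for exponential sums. If $Y$ is a translation invariant space of two-sided sequences with $\dim Y\le N$, then
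\begin{equation}\label{nik}
|y_j|^2\le\frac NL\sum_{|i-j|<L}|y_i|^2,\qquad y\in Y,\ L\in\mathbb N .
\end{equation}
Indeed, restrict $Y$ to $L$ consecutive indices. The orthogonal projection of $\C^L$ onto this restriction has trace at most $N$, so one of its diagonal entries is at most $N/L$. Translating that index to $j$ gives \eqref{nik}.

Let $x=\sum_{i=1}^Nc_iK_\cH(\cdot,a_i)$, and let $\tilde x$ be the same combination in $\tilde\cH$. With $y_j=\sum_ic_i\bar a_i^{\,j}$, we have $\|x\|^2=\sum\alpha_j|y_j|^2$ and $\|\tilde x\|^2=\sum\tilde\alpha_j|y_j|^2$. By Taylor's formula, $\alpha_j$ is within a factor $e$ of a geometric sequence $g_j$ on the range $|j-j_k|\le2R_k^4$. On this range, $g_j^{1/2}y_j$ is a sum of at most $N$ geometric sequences. Applying \eqref{nik} with $L=R_k^4$ gives
\[
\alpha_j|y_j|^2\le e^2NR_k^{-4}\|x\|^2,\qquad|j-j_k|\le R_k^4 .
\]
Consequently, if $k_0$ is large enough,
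\[
\|x\|^2\le\|\tilde x\|^2\le\Big(1+9e^2N\sum_{k\ge k_0}\frac{k\log k}{10^k}\Big)\|x\|^2\le(1+\varepsilon N)\|x\|^2 .
\]
Take $N=|Z|+2$ and use \eqref{limit}.
\end{proof}

\subsection{\sf Power bounded operators}
The last example shows that relative curvature does not control the norm by itself. It uses the standard construction of power bounded operators from conditional bases. Gamal' \cite{G} gave power bounded counterexamples to Uchiyama's criterion; here we control all sets $Z$ at once.

\begin{prop}\label{power}
Let $T$ be the backward shift on $H^2$, and let $C>1$. There is a power bounded $\tilde T\in B_1(\D)$ that satisfies the inequalities of Theorem \ref{one} with constant $C$ and is not similar to $T$.
\end{prop}

\begin{proof}
Let $(x_k)_{k\ge1}$ be a normalized Schauder basis of a Hilbert space such that $\sum c_kx_k$ diverges for some $(c_k)\in\ell^2$. The trigonometric system in $L^2([-\pi,\pi],|t|^{-1/2}dt)$, suitably scaled, is such a basis \cite{Ba}. By Abel summation, a sequence of bounded variation acts boundedly as a diagonal operator on this basis, with norm controlled by its variation and supremum.

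Put $\lambda_k=1-2^{-k}$. Let $\tilde\cH$ consist of those $f\in H^2$ for which the series
\[
Af=\sum_k(1-\lambda_k^2)^{1/2}f(\lambda_k)x_k
\]
converges, with norm given by $\|f\|^2=\|f\|_2^2+\varepsilon^2\|Af\|^2$. This space is complete because $A$ is closed, and it contains $1$.

The sequences $(\lambda_k^j)_k$ are monotone with values in $[0,1]$, so multiplication by $z$ is power bounded on $\tilde\cH$. For $a\in\D$, a tail of the sequence $(\lambda_k-a)^{-1}$ has bounded variation. So $(z-a)\tilde\cH=\{f\in\tilde\cH:f(a)=0\}$. Hence the adjoint $\tilde T$ of multiplication by $z$ is in $B_1(\D)$.

Let $B$ be a finite Blaschke product, and let $t=1-|a|$. Then
\[
\|A(Bs_a)\|\le\sum_k\frac{2(2^{-k}t)^{1/2}}{\max(2^{-k},t)}\le14 .
\]
In $H^2$, the extremal functions for both the numerator and the denominator of \eqref{KD} have the form $Bs_a$. So on passing to $\tilde\cH$, each of these is multiplied by a number between $(1+196\varepsilon^2)^{-1}$ and $1$. This gives the required inequalities when $\varepsilon$ is small.

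A similarity would give a holomorphic function $g$ that multiplies $H^2$ isomorphically onto $\tilde\cH$. Since $K_{\tilde\cH}$ is comparable to $\sigma$, both $g$ and $1/g$ would be bounded, and so $\tilde\cH=H^2$. But $(\lambda_k)$ is an interpolating sequence, so $\big((1-\lambda_k^2)^{1/2}f(\lambda_k)\big)_k$ runs through all of $\ell^2$ as $f$ runs through $H^2$ (see \cite[Chapter VII]{Ga}). This contradicts the choice of $(x_k)$.
\end{proof}

\end{document}
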